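\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\vr}[1]{\mathcal{#1}}
\newcommand{\rs}[1]{\mathbb{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Absorption and bounded width for infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $(2,3)$-consistent system of binary relations over a
congruence distributive variety has a solution whenever it has finite
diameter, however large its algebras are. It follows that every
$\omega$-categorical structure in a finite signature with a chain of
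J\'onsson polymorphisms has bounded width, and so has a constraint
satisfaction problem that can be solved in polynomial time. With a chain of
Pixley polymorphisms, bounded width holds on an arbitrary domain. This
settles the idempotent form of a problem of M.~Bodirsky and extends a theorem
of L.~Barto and M.~Kozik on finite algebras. The proof rests on directed
J\'onsson terms, which also give a loop theorem for J\'onsson absorption with
no finiteness assumption.
\end{abstract}

\section{Introduction}
In 2009, L.~Barto and M.~Kozik~\cite{BK09} proved that local consistency
checking solves the constraint satisfaction problem (CSP) of every finite
structure whose polymorphisms generate a congruence distributive (CD)
variety. Their theorem can be stated in terms of binary relations, which we
compose from left to right. A \emph{$(2,3)$-system} over a variety $\vr V$
consists of a finite set $X$ of variables, nonempty algebras $\m A_x\in\vr V$
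for $x\in X$, and subuniverses $R_{xy}$ of $\m A_x\times\m A_y$ such that for
all $x,y,z\in X$,
\begin{equation}\tag{S}\label{eq:S}
  R_{xx}\text{ is equality},\qquad R_{yx}=R_{xy}^{-1},\qquad
  R_{xz}\subseteq R_{xy}\circ R_{yz}.
\end{equation}
A \emph{solution} is a tuple $(a_x)_{x\in X}$ with $(a_x,a_y)\in R_{xy}$ for
all $x,y$. Barto and Kozik showed that a $(2,3)$-system of \emph{finite}
algebras in a CD variety has a solution. They shrink the algebras step by
step until each has one element. Our aim is to obtain the same conclusion
for infinite algebras, where such a process need not stop.

A.~Kazda, M.~Kozik, R.~McKenzie and M.~Moore~\cite[Theorem 1.1(1)]{KKMM}
proved that a variety is CD if and only if, for some $n\geq1$, it has
\emph{directed J\'onsson terms} $D_1,\dots,D_n$:
\begin{equation}\tag{$\mathrm{DJ}(n)$}\begin{aligned}
  & D_1(x,x,y)=x,\qquad D_n(x,y,y)=y,\\
  & \begin{aligned}
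    & D_i(x,y,x)=x              &\quad& \text{for } 1\leq i\leq n,\\
    & D_i(x,y,y)=D_{i+1}(x,x,y) &\quad& \text{for } 1\leq i<n.
  \end{aligned}
\end{aligned}\end{equation}
They used these terms to remove a finiteness hypothesis from a theorem on
absorbing preorders, and we shall put them to a similar use. We also consider
chains of \emph{Pixley terms} $P_1,\dots,P_k$:
\begin{equation}\tag{$\mathrm{P}(k)$}\begin{aligned}
  & P_1(x,y,y)=x,\qquad P_k(x,x,y)=y,\\
  & \begin{aligned}
    & P_i(x,y,x)=x              &\quad& \text{for } 1\leq i\leq k,\\
    & P_i(x,x,y)=P_{i+1}(x,y,y) &\quad& \text{for } 1\leq i<k.
  \end{aligned}
\end{aligned}\end{equation}
By a result of P.~Lipparini (see~\cite[Theorem 1.1(2)]{KKMM}), a variety
satisfies $\mathrm P(k)$ if and only if it is CD and $(k+1)$-permutable.

A \emph{polymorphism} of a relational structure $\rs A$ is an operation that
preserves its relations. We say that $\rs A$ has \emph{J\'onsson
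polymorphisms} if the algebra of its polymorphisms generates a CD variety,
and \emph{Pixley polymorphisms} if this algebra satisfies some
$\mathrm P(k)$. A countable structure is \emph{$\omega$-categorical} if its
automorphism group has finitely many orbits on the tuples of each length. The
definitions of \emph{width $(k,\ell)$} and \emph{bounded width} are recalled
in Section~\ref{sec:width}.

Problem (35) in Chapter~14 of M.~Bodirsky's book~\cite{book}, as stated
in~\cite{NPW}, asks whether a chain of Pixley polymorphisms implies
tractability or bounded width for first-order reducts of finitely bounded
homogeneous structures. All such reducts are $\omega$-categorical. The
problem has two forms. The idempotent form refers to the equations
$\mathrm P(k)$ above, and the \emph{quasi} form to the weaker equations in
which a bare variable $x$ is replaced by $P_i(x,x,x)$. We answer the
idempotent form affirmatively, for a much larger class of structures and
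under a weaker algebraic hypothesis. We do not treat the quasi form.

Our substitute for finiteness is the following condition. Given a
$(2,3)$-system and $x\in W\subseteq X$, let $\Gamma_{x,W}$ be the graph on
$A_x$ whose edge set is $\bigcup_{y\in W}R_{xy}\circ R_{yx}$. Let
$\theta_{x,W}$ be the relation of lying in the same component of this graph.
The system has \emph{diameter at most $N$} if every component of every
$\Gamma_{x,W}$ has diameter at most $N$. It has \emph{finite diameter} if
this holds for some $N\geq1$.

\bigskip
The main theorem reads as follows.
\begin{thm}\label{thm:main}
Let $s$ be a positive integer.
\begin{enumerate}
\item In a $(2,3)$-system of finite diameter over a CD variety, every element
  of every $A_x$ is the value at $x$ of some solution. See
  Theorem~\ref{thm:diam}.
\item Over a variety with Pixley terms, the same holds for every
  $(2,3)$-system. Every structure with Pixley polymorphisms and relations of
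  arity at most $2s$ has width $(2s,3s)$. See Theorem~\ref{thm:pixley} and
  Corollary~\ref{cor:pixley}.
\item Every $\omega$-categorical structure with J\'onsson polymorphisms and
  relations of arity at most $2s$ has width $(2s,3s)$. If its signature is
  finite, then its CSP is solvable in polynomial time. See
  Corollary~\ref{cor:omega}.
\end{enumerate}
\end{thm}

Statements (1) and (3) each contain the finite theorem of~\cite{BK09}. For
algebras of arbitrary size, the earlier results known to us assume a near
unanimity term. G.~Bergman~\cite{bergman} showed that $(2,3)$-systems have
solutions in the presence of a majority term, and L.~Barto, M.~Kozik, J.~Tan
and M.~Valeriote~\cite{BKTV} showed that a $4$-ary near unanimity term is
enough. Terms of higher arity are treated in these papers by assuming higher
levels of consistency. Statement (2) needs no such term. For example,
implication algebras have Pixley terms~\cite{mitschke}, but they have no near
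unanimity term, since implication preserves
$\{0,1\}^m\setminus\{(0,\dots,0)\}$ for every $m$.

For $\omega$-categorical structures, M.~Bodirsky and V.~Dalmau~\cite{BD}
derived bounded width from a quasi near unanimity polymorphism.
M.~Wrona~\cite{wrona} derived it from quasi directed J\'onsson polymorphisms
for first-order expansions of certain binary structures with free
amalgamation. T.~Nagy, M.~Pinsker and M.~Wrona~\cite{NPW} derived it from
quasi J\'onsson polymorphisms for first-order expansions of ``neoliberal''
structures with finite duality, thereby solving Problem (35) for that class.
The last two results use weaker equations than statement (3), but apply only
to special structures. Statement (3) requires neither homogeneity nor finite
boundedness.

Sections~\ref{sec:abs} and~\ref{sec:loops} concern a single absorbing
relation, and Section~\ref{sec:paths} applies the results to paths in a
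system. The proof of statement (1) is completed in Section~\ref{sec:diam},
and the other two statements are deduced from it in Sections~\ref{sec:pixley}
and~\ref{sec:width}.

\section{Absorption}\label{sec:abs}
Discarding operations changes neither the diameter of a system nor its
solutions. So, until the end of Section~\ref{sec:diam}, we fix $n$ and assume
that the basic operations of all algebras are $D_1,\dots,D_n$ and satisfy
$\mathrm{DJ}(n)$. In particular, all algebras are idempotent.

We write $B\lhd A$, and call $B$ an \emph{ideal} of $\m A$, if $B$ is a
nonempty subuniverse of $\m A$ and
\[
  D_i(b,a,b')\in B\qquad\text{for all } b,b'\in B,\ a\in A,\ 1\leq i\leq n.
\]
This is directed J\'onsson absorption in the sense of~\cite{KKMM}, with the
terms held fixed. Since the terms are fixed, we shall not assume that an
ideal of an ideal is an ideal. A relation is \emph{subdirect} in $B\times B'$
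if its two projections are exactly $B$ and $B'$. The following facts are
checked by applying $D_i$ coordinatewise.

\begin{observation}\label{obs:ideals}
Ideals have the following properties.
\begin{enumerate}
\item $A\lhd A$, and $\{a\}\lhd A$ for all $a\in A$. A nonempty intersection
  of ideals of $\m A$ is an ideal of $\m A$.
\item If $B\lhd A$ and $B'\lhd A'$, then $B\times B'\lhd A\times A'$. If
  moreover $\m A$ and $\m A'$ are subalgebras of one algebra, then $B\cap B'$
  is empty or an ideal of $A\cap A'$.
\item Let $E\lhd F\leq\m A\times\m A'$ and $E'\lhd F'\leq\m A'\times\m A''$.
  Then $E^{-1}\lhd F^{-1}$, each projection of $E$ is an ideal of the
  corresponding projection of $F$, and $E\circ E'$ is empty or an ideal of
  $F\circ F'$.
\end{enumerate}
\end{observation}

In~\cite[Theorem 2.1]{KKMM} it is shown that a preorder which J\'onsson
absorbs a larger preorder must equal it. The proof moves the middle argument
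of each $D_i$ in turn from the first argument to the third. We need a form of
this computation in which the outer arguments move too, and in which the
number of steps is controlled.

\begin{lm}\label{lm:splice}
Let $\theta$ be a congruence of $\m A$, let $B\subseteq A$, and let
$E_1,\dots,E_n$ be ideals of $\theta$ that are subdirect in $B\times B$. Then
\[
  E_1\circ\dots\circ E_n=\theta\cap B^2.
\]
\end{lm}
\begin{proof}
The inclusion from left to right is clear. Let $(u,v)\in\theta\cap B^2$. By
subdirectness there are $a_0,\dots,a_n$ and $b_0,\dots,b_n$ with $a_0=u$,
$b_n=v$, and $(a_{i-1},a_i),(b_{i-1},b_i)\in E_i$ for each $i$. All these
elements lie in one $\theta$-class. Thus, in
\[
  D_i\begin{pmatrix} a_{i-1}&a_{i-1}&b_{i-1}\\ a_i&b_i&b_i\end{pmatrix},
\]
the outer columns belong to $E_i$ and the middle column belongs to $\theta$.
The resulting pair is therefore in $E_i$. Since $D_1(a_0,a_0,b_0)=u$,
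$D_i(a_i,b_i,b_i)=D_{i+1}(a_i,a_i,b_i)$ for $i<n$, and $D_n(a_n,b_n,b_n)=v$,
these $n$ pairs form a walk from $u$ to $v$.
\end{proof}

A \emph{loop} of a binary relation $E$ is a pair $(u,u)\in E$. We say that
$E$ has a \emph{closed walk} if some relational power $E^m$, $m\geq1$, has a
loop. Our second main result holds with no assumption on size or diameter.

\begin{thm}\label{thm:loop}
Let $F$ be a reflexive subuniverse of $\m A^2$ and let $E\lhd F$. If $E$ has
a closed walk, then $E$ has a loop.
\end{thm}

For finite algebras, a statement of this kind was used by L.~Barto and
J.~Bul\'{\i}n~\cite{BB}. For infinite algebras and ordinary absorption, which
is a stronger hypothesis, related loop lemmas are due to
M.~Ol\v{s}\'ak~\cite{olsak} and to Barto, Kozik, Tan and
Valeriote~\cite{BKTV}. The device of shortening a closed walk by passing to a
relational power is familiar from these arguments.

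\section{Loops}\label{sec:loops}
We use the following consequence of idempotence: if $G$ generates $\m H$,
then $G^2$ generates $\m H^2$. Indeed, let $s,t$ be terms and
$\bar g=(g_1,\dots,g_m)\in G^m$. Applying $t$ to
$(g_i,g_1),\dots,(g_i,g_m)$ gives $(g_i,t(\bar g))$, and applying $s$ to
these $m$ pairs gives $(s(\bar g),t(\bar g))$.

The essential case of Theorem~\ref{thm:loop} is that of a closed walk of
length two. As in~\cite{KKMM}, repeated substitution takes the place of the
extremal choice that one would make in a finite algebra.

\begin{lm}\label{lm:two}
Let $F$ be a reflexive subuniverse of $\m A^2$ and let $E\lhd F$. If
$(a,b),(b,a)\in E$, then $E$ has a loop.
\end{lm}
\begin{proof}
Write $u\to v$ for $(u,v)\in E$, and let $\m H$ be the subalgebra generated
by $a$ and $b$. As $F$ contains $\{a,b\}^2$, it contains $H^2$. Every element
of $H$ has a successor in $H$, because $t(a,b)\to t(b,a)$ for each binary
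term $t$.

Put $p_0(x,y)=x$ and $p_i(x,y)=D_i(x,y,y)$ for $1\leq i\leq n$. Then
$p_n(x,y)=y$, and $p_{i-1}(x,y)=D_i(x,x,y)$ for $1\leq i\leq n$. We show by
downward induction on $i$ that
\begin{equation}\label{eq:down}
  \text{there are } u,v\in H \text{ with } u\to p_i(u,v).
\end{equation}
For $i=n$ take $u=a$ and $v=b$. Suppose that $i\geq1$ and that
$u'\to p_i(u',v')$ with $u',v'\in H$. Let $u=p_i(u',v')$, and choose $v\in H$
with $v'\to v$. In
\[
  \begin{pmatrix} u\\ p_{i-1}(u,v)\end{pmatrix}
  =D_i\begin{pmatrix} u'&v'&v'\\ u&u&v\end{pmatrix}
\]
the outer columns belong to $E$, and the middle column belongs to
$H^2\subseteq F$. Hence $u\to p_{i-1}(u,v)$, which completes the induction.
For $i=0$, statement~\eqref{eq:down} says that $u\to u$.
\end{proof}

\begin{thm*}[Theorem~\ref{thm:loop}]
Let $F$ be a reflexive subuniverse of $\m A^2$ and let $E\lhd F$. If $E$ has
a closed walk, then $E$ has a loop.
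\end{thm*}
\begin{proof}
Let $c_1,\dots,c_m,c_1$ be a closed walk in $E$, and let $\m H$ be the
subalgebra generated by its elements. Put $E_0=E\cap H^2$ and
$F_0=F\cap H^2$, so that $E_0\lhd F_0$. The relation $E_0$ is subdirect in
$H\times H$, since it contains
$(t(c_1,\dots,c_m),t(c_2,\dots,c_m,c_1))$ for every term $t$.

Let $j\geq m$. The relation $F_0$ is reflexive and contains the edges of the
walk, so $F_0^j$ contains all pairs $(c_i,c_\ell)$. Hence $F_0^j$ is the full
relation on $H$, and $E_0^j$ is a subdirect ideal of it. Choose $r$ with
$2^r\geq nm$, and write $2^r=j_1+\dots+j_n$ with all $j_i\geq m$. By
Lemma~\ref{lm:splice}, applied to $E_0^{j_1},\dots,E_0^{j_n}$, the relation
$E_0^{2^r}$ is the full relation on $H$. Thus $E^{2^r}$ has a loop.

Now suppose that $E^{2j}$ has a loop. Then there are $a,b$ with
$(a,b),(b,a)\in E^j$. As $E^j$ is an ideal of the reflexive relation $F^j$,
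Lemma~\ref{lm:two} gives a loop of $E^j$. After $r$ such steps we have a loop
of $E$.
\end{proof}

\section{Paths in a system}\label{sec:paths}
Throughout this section we fix a $(2,3)$-system of diameter at most $N$,
where $N\geq1$. Taking $z=x$ in~\eqref{eq:S} shows that each $R_{xy}$ is
subdirect in $A_x\times A_y$.

A \emph{path} is a sequence $p=(x_0,\dots,x_m)$ of variables, with
repetitions allowed. Its \emph{support} is $\{x_0,\dots,x_m\}$, and it is
\emph{closed at $x$} if $x_0=x_m=x$. Let
$R_p=R_{x_0x_1}\circ\dots\circ R_{x_{m-1}x_m}$, which is equality when $m=0$.
By~\eqref{eq:S} and induction, $R_{x_0x_m}\subseteq R_p$.

\begin{lm}\label{lm:closed}
If $q$ is closed at $x$ and has support $W$, then $R_q$ is reflexive and
\[
  R_{xy}\circ R_{yx}\subseteq R_q\subseteq\theta_{x,W}
  \qquad\text{for all } y\in W.
\]
If $q_1,\dots,q_N$ are closed at $x$ and all have support $W$, then
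\[
  R_{q_1}\circ\dots\circ R_{q_N}=\theta_{x,W}.
\]
In particular, $\theta_{x,W}$ is a congruence of $\m A_x$.
\end{lm}
\begin{proof}
Cutting $q$ at an occurrence of $y$ gives the first inclusion, and the case
$y=x$ gives reflexivity.

For the second inclusion, let $q=(x_0,\dots,x_m)$ with $m\geq1$, and suppose
that $(a_{j-1},a_j)\in R_{x_{j-1}x_j}$ for $1\leq j\leq m$. By~\eqref{eq:S}
there are $b_j\in A_x$ with $(a_{j-1},b_j)\in R_{x_{j-1}x}$ and
$(b_j,a_j)\in R_{xx_j}$. Then $b_1=a_0$ and $b_m=a_m$. For $j<m$ the element
$a_j$ shows that $(b_j,b_{j+1})\in R_{xx_j}\circ R_{x_jx}$. Hence
$(a_0,a_m)\in\theta_{x,W}$.

Finally, each $R_{q_i}$ is reflexive, lies in $\theta_{x,W}$, and contains
all edges of $\Gamma_{x,W}$. The last equality therefore follows from the
bound on the diameter.
\end{proof}

\begin{df}
A \emph{reduction} is a family $B=(B_x)_{x\in X}$ of ideals $B_x\lhd A_x$
such that each relation $R^B_{xy}=R_{xy}\cap(B_x\times B_y)$ is subdirect in
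$B_x\times B_y$.

Given a reduction $B$, a \emph{link} from $x$ to $y$ is an ideal of $R_{xy}$
that is subdirect in $B_x\times B_y$. A \emph{relation along} the path
$(x_0,\dots,x_m)$ is a composition $L_1\circ\dots\circ L_m$, where $L_j$ is a
link from $x_{j-1}$ to $x_j$. When $m=0$ we take the equality relation on
$B_{x_0}$.
\end{df}

By Observation~\ref{obs:ideals}, each $R^B_{xy}$ is a link. A relation along
a path $p$ from $x$ to $y$ is an ideal of $R_p$ and is subdirect in
$B_x\times B_y$.

\begin{lm}\label{lm:mix}
Let $B$ be a reduction.
\begin{enumerate}
\item If $E_1,\dots,E_{nN}$ are relations along paths that are closed at $x$
  and have the same support $W$, then
  $E_1\circ\dots\circ E_{nN}=\theta_{x,W}\cap B_x^2$.
\item Every relation along a closed path has a loop.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), divide the composition into $n$ blocks of $N$ factors. By
Lemma~\ref{lm:closed}, each block is an ideal of $\theta_{x,W}$, and it is
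subdirect in $B_x\times B_x$. Now apply Lemma~\ref{lm:splice}.

For (2), let $E$ be a relation along a closed path $q$. By (1), $E^{nN}$ has
a loop. Since $E\lhd R_q$ and $R_q$ is reflexive, Theorem~\ref{thm:loop}
applies.
\end{proof}

Given a reduction $B$, a set $U\subseteq B_{x_0}$ and a path
$p=(x_0,\dots,x_m)$, we write $U+p$ for the image of $U$ under
$R^B_{x_0x_1}\circ\dots\circ R^B_{x_{m-1}x_m}$. If $U\lhd A_{x_0}$, then
$U+p\lhd A_{x_m}$, by Observation~\ref{obs:ideals}.

Propagating a subset along paths in order to find a smaller reduction is a
method of Barto and Kozik~\cite{BK14}; see also~\cite{kozik}. Their argument
selects a maximal class in a finite preordered collection of subsets. Here
there may be infinitely many sets $U+p$, so we minimize a set of variables
instead.

\begin{lm}\label{lm:shrink}
Let $B$ be a reduction, and let $U\lhd A_{x_0}$ with $U\subsetneq B_{x_0}$.
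Then there is a reduction $B'\neq B$ in which each $B'_y$ is either $B_y$ or
a set of the form $U+p$. In particular, $B'_y\subseteq B_y$ for all $y$.
\end{lm}
\begin{proof}
Call a path $p$ from $x_0$ to $y$ \emph{proper} if $U+p\neq B_y$. The path
$(x_0)$ is proper. Since each $R^B_{yz}$ is subdirect, initial segments of
proper paths are proper. For a proper path $p$, let $W(p)$ be the set of
endpoints of the proper paths that extend $p$, including $p$ itself.

Choose a proper path $p$ for which $W=W(p)$ is minimal under inclusion, and
let $x$ be its endpoint. Then $W(p')=W$ for every proper extension $p'$ of
$p$. Thus any proper extension of $p$ can be continued, through variables of
$W$ only, to a proper path that ends at a prescribed variable of $W$. We can
therefore visit all variables of $W$ and return to $x$, and we can do so $nN$
times. This gives a proper path $pq$, where $q$ is a concatenation of $nN$
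paths that are closed at $x$ and have support $W$.

Let $V=U+pq$, so that $V\subsetneq B_x$. By Lemma~\ref{lm:mix}(1), $V$ is a
union of classes of $\theta_{x,W}\cap B_x^2$. Define
\[
  B'_y=V+(x,y)\quad\text{for } y\in W,\qquad
  B'_y=B_y\quad\text{for } y\notin W.
\]
These sets are ideals of the required form, and $B'_x=V\neq B_x$. It remains
to show that, for all $y,z\in X$, every $c\in B'_z$ has some $b\in B'_y$ with
$(b,c)\in R_{yz}$.

If $y\notin W$, this holds because $B$ is a reduction. If $y\in W$ and
$z\notin W$, then the extension of $pq$ by $(x,y,z)$ is not proper, so
$B'_y+(y,z)=B_z$, as required.

Finally, let $y,z\in W$. There is $a\in V$ with $(a,c)\in R_{xz}$. As $B$ is
a reduction, there are $b\in B_y$ and $a'\in B_x$ with $(b,c)\in R_{yz}$ and
$(a',b)\in R_{xy}$. Then $(a',a)\in R_{(x,y,z,x)}\subseteq\theta_{x,W}$ by
Lemma~\ref{lm:closed}. It follows that $a'\in V$, and so $b\in B'_y$.
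\end{proof}

\section{Systems of finite diameter}\label{sec:diam}
We can now prove the first statement of Theorem~\ref{thm:main}. We fix the
value of one variable and restore the condition~\eqref{eq:S} on the others.
Compactness supplies the minimal objects needed for this, and the induction
is on the number of variables that have not yet been fixed.

\begin{thm}\label{thm:diam}
In a $(2,3)$-system of finite diameter over a CD variety, every element of
every $A_x$ is the value at $x$ of some solution.
\end{thm}
\begin{proof}
We use induction on the number of variables $y$ with $|A_y|>1$. If there are
none, the unique tuple is a solution. Otherwise it suffices to find a
solution with value $c$ at $x$ whenever $|A_x|>1$ and $c\in A_x$. Fix such
$x$ and $c$, and let the diameter be at most $N$.

View the system as a many-sorted first-order structure. Its sorts are the
sets $A_y$, and it carries the operations $D_i$ on each sort, the relations
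$R_{yz}$, and a constant for $c$. The property of being a $(2,3)$-system of
diameter at most $N$ over algebras satisfying $\mathrm{DJ}(n)$ is first
order. So are the statement that a given sort has one element and the
existence of a solution with value $c$ at $x$. Passing to an elementary
extension, we may therefore assume that the structure is $\omega$-saturated.

Call a subset of a finite product of sorts \emph{closed} if it is an
intersection of sets that are definable without parameters. Intersections and
finite products of closed sets are closed. By saturation, a downward directed
family of nonempty closed sets has nonempty intersection, and projections
commute with downward directed intersections of closed sets. Consequently,
projections and compositions of closed relations are closed.

\medskip\noindent\emph{A minimal reduction.}
Let $B^0_y=\{b:(c,b)\in R_{xy}\}$. Since $\{c\}\lhd A_x$, this is a closed
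ideal of $\m A_y$, and~\eqref{eq:S} shows that $B^0$ is a reduction. The
intersection of a chain of reductions consisting of closed sets is again such
a reduction. By Zorn's lemma there is a minimal one, say $B$, contained in
$B^0$. Note that $B_x=\{c\}$. If $U$ is closed, then so are all the sets
$U+p$. Hence Lemma~\ref{lm:shrink} and the minimality of $B$ give
\begin{equation}\label{eq:min}
  \text{no closed ideal of } \m A_y \text{ is properly contained in } B_y
  \qquad (y\in X).
\end{equation}

\medskip\noindent\emph{The smallest links.}
Let $\vr L_{yz}$ be the family of all closed ideals of $R_{yz}$ contained in
$B_y\times B_z$. It contains $R^B_{yz}$. The projections of a member of
$\vr L_{yz}$ are closed ideals of $\m A_y$ and $\m A_z$, so
by~\eqref{eq:min} every member is a link.

If $L,L'\in\vr L_{yz}$, then $L\circ(L')^{-1}$ is a relation along $(y,z,y)$.
It has a loop by Lemma~\ref{lm:mix}(2), which means that
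$L\cap L'\neq\emptyset$. Thus $\vr L_{yz}$ is closed under finite
intersections. By saturation the intersection $S_{yz}$ of all its members is
nonempty, so $S_{yz}$ is the smallest member of $\vr L_{yz}$.

We claim that the algebras $\m B_y$ and the relations $S_{yz}$ form a
$(2,3)$-system. Clearly $S_{yy}$ is the equality relation on $B_y$, and
$S_{zy}=S_{yz}^{-1}$. Given $y,z,w\in X$, let
\[
  L=(S_{yz}\circ S_{zw})\cap R_{yw}.
\]
By Lemma~\ref{lm:mix}(2), the relation $S_{yz}\circ S_{zw}\circ S_{wy}$ has a
loop, so $L\neq\emptyset$. By Observation~\ref{obs:ideals}, $L$ is an ideal
of $(R_{yz}\circ R_{zw})\cap R_{yw}$, and this relation equals $R_{yw}$
by~\eqref{eq:S}. Since $L$ is also closed and contained in $B_y\times B_w$,
it belongs to $\vr L_{yw}$. Hence
$S_{yw}\subseteq L\subseteq S_{yz}\circ S_{zw}$, which proves the claim.

\medskip\noindent\emph{The diameter of the new system.}
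Let $y\in W=\{z_1,\dots,z_m\}$, and put
\[
  E=(S_{yz_1}\circ S_{z_1y})\circ\dots\circ(S_{yz_m}\circ S_{z_my}).
\]
This is a relation along a path that is closed at $y$ and has support $W$, so
$E^{nN}=\theta_{y,W}\cap B_y^2$ by Lemma~\ref{lm:mix}(1). Two elements in the
same component of the graph $\Gamma_{y,W}$ of the new system are related by
$\theta_{y,W}$. They are therefore joined in that graph by a walk of length
at most $nNm$. Thus the new system has diameter at most $nN|X|$.

Since $B_x=\{c\}$ and $B_y\subseteq A_y$ for all $y$, the induction
hypothesis applies to the new system. Any of its solutions is a solution of
the given system with value $c$ at $x$.
\end{proof}

\section{Pixley terms}\label{sec:pixley}
In a variety with Pixley terms the hypothesis on the diameter is automatic.

\begin{thm}\label{thm:pixley}
Let $\vr V$ satisfy $\mathrm P(k)$. Then every $(2,3)$-system over $\vr V$,
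with set of variables $X$, has diameter at most $k|X|$. Hence every element
of every $A_x$ is the value at $x$ of some solution.
\end{thm}
\begin{proof}
Let $x\in W\subseteq X$, and let $F$ be the composition, in any order, of the
reflexive relations $R_{xy}\circ R_{yx}$ for $y\in W$. Then $F$ is a
reflexive subuniverse of $\m A_x^2$ whose transitive closure is
$\theta_{x,W}$. Each pair in $F$ is at distance at most $|X|$ in
$\Gamma_{x,W}$. It is thus enough to show that $F^{k+1}\subseteq F^k$.

This is a well-known property of $(k+1)$-permutable varieties
(see~\cite[Section 5]{KKMM}), and we recall the computation. Let
$a_0,\dots,a_{k+1}$ be a walk in $F$. Put $c_0=a_0$ and
$c_i=P_i(a_i,a_i,a_{i+1})$ for $1\leq i\leq k$. The equations $\mathrm P(k)$
give $c_{i-1}=P_i(a_{i-1},a_i,a_i)$ and $c_k=a_{k+1}$. Hence
$c_0,\dots,c_k$ is a walk in $F$ from $a_0$ to $a_{k+1}$.

As $\vr V$ is CD, the last assertion follows from Theorem~\ref{thm:diam}.
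\end{proof}

\section{Bounded width}\label{sec:width}
An \emph{instance} of the CSP of a relational structure $\rs A$ consists of a
finite set $I$ of variables and finitely many constraints. Each constraint
requires a given tuple of variables to be mapped into a given relation of
$\rs A$. A \emph{partial solution} is a map from a subset of $I$ to $A$ that
satisfies all constraints whose variables lie in that subset.

For $k<\ell$, a \emph{$(k,\ell)$-strategy} is a nonempty family $H$ of
partial solutions, with domains of size at most $\ell$, that has two
properties. First, $H$ is closed under restrictions. Second, every $h\in H$
whose domain has size at most $k$ extends, within $H$, to every larger set of
at most $\ell$ variables. The structure $\rs A$ has \emph{width $(k,\ell)$}
if every instance with a $(k,\ell)$-strategy has a solution. It has
\emph{bounded width} if this is so for some $k$ and $\ell$.

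The passage from strategies to systems is standard (compare~\cite{BK09}).
Let $\m A$ denote the algebra of all polymorphisms of $\rs A$.

\begin{lm}\label{lm:strategy}
Suppose that the relations of $\rs A$ have arity at most $2s$, and consider
an instance that has a $(2s,3s)$-strategy. There is a $(2,3)$-system of
subalgebras of finite powers of $\m A$ such that every solution of the system
yields a solution of the instance. If $\rs A$ is $\omega$-categorical, this
system has finite diameter.
\end{lm}
\begin{proof}
A union of strategies is a strategy, so there is a largest
$(2s,3s)$-strategy $H$. For $Y\subseteq I$ with $|Y|\leq3s$, let $H_Y$ be the
nonempty set of members of $H$ with domain $Y$. Applying a polymorphism, in
all possible ways, to members of $H$ with a common domain again produces a
strategy. Hence $H_Y$ is a subuniverse of $\m A^Y$.

Let $X$ be the set of nonempty subsets of $I$ of size at most $s$. For
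$x,y\in X$ put
\[
  A_x=H_x\qquad\text{and}\qquad
  R_{xy}=\big\{(h|_x,h|_y): h\in H_{x\cup y}\big\}.
\]
Every member of $H_{x\cup z}$ extends to a member of $H_{x\cup y\cup z}$,
so~\eqref{eq:S} holds. If $(h_x)_{x\in X}$ is a solution of this system, then
$h_x\cup h_y\in H$ for all $x,y\in X$. Thus $\bigcup_x h_x$ is a map from $I$
to $A$. It satisfies every constraint, because the variables of a constraint
lie in some $x\cup y$.

Automorphisms are polymorphisms, so all the relations $R_{xy}$ are invariant
under the automorphism group of $\rs A$. The same is then true of the
relations ``at distance at most $j$ in $\Gamma_{x,W}$''. If $\rs A$ is
$\omega$-categorical, there are only finitely many invariant subsets of
$A^x\times A^x$, and this increasing sequence of relations is eventually
constant. As there are finitely many pairs $(x,W)$, the diameter is finite.
\end{proof}

Theorem~\ref{thm:pixley} and Lemma~\ref{lm:strategy} together give the rest
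of the second statement of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:pixley}
A structure of any cardinality that has Pixley polymorphisms and relations of
arity at most $2s$ has width $(2s,3s)$.
\end{cor}

\begin{cor}\label{cor:omega}
Let $\rs A$ be an $\omega$-categorical structure with J\'onsson polymorphisms
and relations of arity at most $2s$. Then $\rs A$ has width $(2s,3s)$. If its
signature is finite, then its CSP is solvable in polynomial time.
\end{cor}
\begin{proof}
The first assertion follows from Lemma~\ref{lm:strategy} and
Theorem~\ref{thm:diam}. The restrictions of a solution always form a
strategy, so an instance has a solution if and only if it has a
$(2s,3s)$-strategy.

The existence of a strategy can be tested in polynomial time, as shown
in~\cite{BD}. Indeed, the largest strategy consists of a union of orbits for
each set of at most $3s$ variables. There are finitely many orbits of tuples
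of length at most $3s$, and a fixed finite table records their restrictions
and the relations that they satisfy. One starts from all orbits of partial
solutions and deletes those that violate one of the two conditions on a
strategy, until nothing changes. A strategy exists if and only if the
remaining family is nonempty.
\end{proof}

Pixley polymorphisms imply J\'onsson polymorphisms, and first-order reducts
of finitely bounded homogeneous structures are $\omega$-categorical. Hence
Corollary~\ref{cor:omega} answers the idempotent form of Bodirsky's Problem
(35), both for bounded width and for tractability.

\section{Final remarks}
For finite algebras, Barto and Kozik~\cite{BK14} later weakened congruence
distributivity to congruence meet-semidistributivity. No such improvement of
Theorem~\ref{thm:diam} or Corollary~\ref{cor:omega} is possible. The
$\omega$-categorical structure
\[
  \big(\mathbb Q;\ \{(x,y,z): x>y \text{ or } x>z\}\big)
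\]
has the semilattice polymorphism $\min$. M.~Bodirsky and
J.~K\'ara~\cite{BKara} proved that no Datalog program solves its CSP, so
by~\cite{BD} it does not have bounded width. Lemma~\ref{lm:strategy} then
yields a $(2,3)$-system of semilattices that has finite diameter and no
solution.

The proof of Theorem~\ref{thm:loop} does not use the equations
$D_i(x,y,x)=x$. By~\cite[Theorem 2.2]{KKMM}, absorption with respect to a
chain of weak J\'onsson terms implies absorption with respect to a weak
directed chain. Theorem~\ref{thm:loop} therefore holds for J\'onsson
absorption in an arbitrary variety.

The bound on the diameter entered the proof of Theorem~\ref{thm:diam} only
through the last equality of Lemma~\ref{lm:closed}. Without it, the sets
$U+p$ in Lemma~\ref{lm:shrink} need not become unions of congruence classes,
and we do not know whether the theorem survives.

\begin{prob}
Does every $(2,3)$-system over a congruence distributive variety have a
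solution?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BB} L.~Barto and J.~Bul\'{\i}n, Deciding absorption in relational
structures, \emph{Algebra Universalis} 78 (2017), 3--18.

\bibitem{BK09} L.~Barto and M.~Kozik, Congruence distributivity implies
bounded width, \emph{SIAM J. Comput.} 39 (2009), 1531--1542.

\bibitem{BK14} L.~Barto and M.~Kozik, Constraint satisfaction problems
solvable by local consistency methods, \emph{J. ACM} 61 (2014), Article 3.

\bibitem{BKTV} L.~Barto, M.~Kozik, J.~Tan and M.~Valeriote, Sensitive
instances of the constraint satisfaction problem, ICALP 2020;
arXiv:2005.00266.

\bibitem{bergman} G.~M. Bergman, On the existence of subalgebras of direct
products with prescribed $d$-fold projections, \emph{Algebra Universalis} 7
(1977), 341--356.

\bibitem{book} M.~Bodirsky, \emph{Complexity of Infinite-Domain Constraint
Satisfaction}, Lecture Notes in Logic 52, Cambridge University Press, 2021.

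\bibitem{BD} M.~Bodirsky and V.~Dalmau, Datalog and constraint satisfaction
with infinite templates, \emph{J. Comput. System Sci.} 79 (2013), 79--100.

\bibitem{BKara} M.~Bodirsky and J.~K\'ara, A fast algorithm and Datalog
inexpressibility for temporal reasoning, \emph{ACM Trans. Comput. Log.} 11
(2010), no.~3.

\bibitem{KKMM} A.~Kazda, M.~Kozik, R.~McKenzie and M.~Moore, Absorption and
directed J\'onsson terms, arXiv:1502.01072.

\bibitem{kozik} M.~Kozik, Solving CSPs using weak local consistency,
\emph{SIAM J. Comput.} 50 (2021), 1263--1286.

\bibitem{mitschke} A.~Mitschke, Implication algebras are $3$-permutable and
$3$-distributive, \emph{Algebra Universalis} 1 (1971), 182--186.

\bibitem{NPW} T.~Nagy, M.~Pinsker and M.~Wrona, New sufficient algebraic
conditions for local consistency over homogeneous structures of finite
duality, arXiv:2502.02090.

\bibitem{olsak} M.~Ol\v{s}\'ak, The weakest nontrivial idempotent equations,
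\emph{Bull. Lond. Math. Soc.} 49 (2017), 1028--1047.

\bibitem{wrona} M.~Wrona, Quasi directed J\'onsson operations imply bounded
width (for fo-expansions of symmetric binary cores with free amalgamation),
arXiv:2402.16540.

\end{thebibliography}
\end{document}
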